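# The threshold of chaos in fast–slow systems with Bogdanov–Takens folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiba studied relaxation oscillators with two fast variables, two Bogdanov–Takens folds, time-scale ratio ε and damping δ. He obtained a stable cycle for fixed δ and a horseshoe for δ of order $\varepsilon\sqrt{\log(1/\varepsilon)}$, and conjectured that the chaos is attracting. For a class of analytic systems containing his example, we show that the transition occurs at an explicit multiple of $\varepsilon\log(1/\varepsilon)$, up to $O(\varepsilon)$. In a range below this threshold we compute the topological entropy up to a bounded error. At the threshold we obtain strange attractors with SRB measures for sets of parameters of positive measure.

## 1. Introduction

Consider
$$\dot u=X(u,z,\varepsilon,\delta),\qquad \dot z=\varepsilon g(u,z,\varepsilon,\delta),\qquad u\in\mathbb R^2,\ z\in\mathbb R. \tag{1}$$

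### Known results

Chiba [1] treats (1) when two branches of stable foci, with damping of order δ, end at Bogdanov–Takens folds. His Theorem 2 gives a stable periodic orbit for fixed δ and small ε. His Theorem 3 gives a two-symbol horseshoe in some window $\delta_1(\varepsilon)<\delta<\delta_2(\varepsilon)$; the proof takes $\delta\asymp\varepsilon\sqrt{\log(1/\varepsilon)}$. He does not locate the transition, and he leaves attraction as a conjecture. To my knowledge these remain the best results for such systems.

The first Painlevé equation governs a single passage through such a fold [1, 2, 4, 6]. Guckenheimer, Wechselberger and Young [3] obtained strange attractors for relaxation oscillators with one fast and two slow variables. Like them, we use the rank-one theory of Wang and Young [10, 11, 12].

### Hypotheses

We assume that $X$ and $g$ are real-analytic and satisfy the following.

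**(H1)** The planar fields $X(\cdot,z,0,0)$ are Hamiltonian.

**(H2)** For small $\delta\ge0$, the field $X(\cdot,\cdot,0,\delta)$ has two zeros $L^\pm(\delta)$, analytic in δ, at which $D_uX$ is nilpotent and nonzero. At $\delta=0$ they lie at different heights $z^\pm$ and are nondegenerate folds. That is, $e^*X_z\ne0$ and $e^*D_u^2X(e,e)\ne0$, where $e,e^*$ span the right and left kernels of $D_uX$.

**(H3)** At $\delta=0$ the centres born at $L^\pm$ continue as a branch $S^\pm$ of nondegenerate centres, up to and including a point $N^\pm$ at height $z^\mp$. On $S^\pm\cup\{L^\pm\}$, the function $g$ is nonzero and drives $z$ towards $z^\pm$.

**(H4)** At $\delta=0$, in the plane $z=z^\pm$, the separatrices of the cusp $L^\pm$ form a homoclinic loop. Its interior consists of $N^\mp$ and closed orbits around it.

**(H5)** For small $\delta>0$ the continuations of $S^\pm$ consist of stable foci. The damping $d=-\partial_\delta\operatorname{div}_uX|_{\varepsilon=\delta=0}$ is positive on $S^\pm$. Its integral is positive over the interior of each loop and of each closed orbit in (H4).

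For analytic systems, Chiba's assumption (C6) already forces the fast field to be divergence-free at $\delta=0$, which explains (H1). Conditions (H4) and (H5) replace his assumption of heteroclinic connections.

Define
$$A_\pm=\frac12\int_{S^\pm}\frac{d}{|g|}\,|dz|,\qquad \delta_c(\varepsilon)=\frac{7}{5(A_++A_-)}\,\varepsilon\log\frac1\varepsilon .$$
Fix $\gamma>0$. We work in the region
$$0<\varepsilon<\delta\le\delta_0,\qquad \delta\min A_\pm\ge(\tfrac12+\gamma)\,\varepsilon\log(1/\varepsilon). \tag{2}$$

Call the system *balanced* if $5/9<A_+/A_-<9/5$. In that case we take γ so small that $7\min A_\pm/(5(A_++A_-))>\frac12+\gamma$. The curve $\delta=\delta_c(\varepsilon)$ then lies inside (2). Call the system *symmetric* if an affine involution, acting separately on $u$ and $z$, preserves (1) and exchanges the two branches. Symmetric systems are balanced.

### The new result

**Theorem.** Assume (H1)–(H5). There are $\delta_0,C>0$ and a fixed nonempty open set $U\subset\mathbb R^3$ with the following properties. For all parameters in (2), every orbit from $U$ meets a transversal disc Σ. One circuit along the two branches defines an embedding $\Pi:\Sigma\to\operatorname{int}\Sigma$. Put $\Omega=\bigcap_n\Pi^n\Sigma$.

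**(a) Stability.** If $\delta\ge\delta_c(\varepsilon)+C\varepsilon$, then Π is a contraction. A single hyperbolic periodic orbit attracts all of $U$.

**(b) Entropy.** For each $\sigma>0$ there is $C_\sigma$ such that, if $\delta\le\delta_c(\varepsilon)-C_\sigma\varepsilon$ and $(\varepsilon,\delta)\notin\mathcal E_\sigma$, then Ω contains a hyperbolic horseshoe and
$$\Big|\,h_{\rm top}(\Pi|_\Omega)-(A_++A_-)\frac{\delta_c(\varepsilon)-\delta}{\varepsilon}\Big|\le C_\sigma .$$
The exceptional set $\mathcal E_\sigma$ is empty if $A_+=A_-$. In general, for fixed δ, it has measure at most σ in each unit interval of values of $1/\varepsilon$.

**(c) Strange attractors.** Suppose that the system is symmetric, or that it is balanced with $A_+\ne A_-$. For every $\delta\in(0,\delta_0]$ there is a set of ε of positive Lebesgue measure, with $|\delta-\delta_c(\varepsilon)|\le C\varepsilon$, for which:

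- Ω carries a unique SRB measure, and this measure is mixing;
- Lebesgue-almost every point of Σ is generic for it and has a positive Lyapunov exponent.

The same range of ε also contains an interval on which Π has a sink.

For balanced systems, (a) and (b) show that $\delta_c$ is the threshold up to $O(\varepsilon)$. A horseshoe cannot itself attract, so we read Chiba's conjecture as asking for a chaotic attractor. Part (c) supplies one at the threshold.

We assume analyticity, whereas [1] is stated for smooth systems. We make no claim below the region (2), where the window used in [1] lies. For unbalanced systems only (a) has content.

### Chiba's example

The example in [1] is
$$\dot x=z+3(y^3-y)+\delta x(\tfrac13-y^2),\qquad \dot y=-x,\qquad \dot z=\varepsilon\sin\tfrac52y .$$
It is symmetric under $(x,y,z)\mapsto-(x,y,z)$. Its Hamiltonian is $x^2/2+V$, with $V=zy+\frac34y^4-\frac32y^2$. At the fold height $z=-2/\sqrt3$,
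$$V_y=3(y+1/\sqrt3)^2(y-2/\sqrt3),$$
which gives (H4). Conditions (H1)–(H3) and the focus condition are immediate, using $5/\sqrt3<\pi$.

Here $d=y^2-\frac13=V_{yy}/9$. For a closed orbit or a loop, integration by parts with $\ddot y=-V_y$ gives
$$\iint V_{yy}\,dx\,dy=\oint V_{yy}\dot y^2\,dt=\oint V_y^2\,dt>0 .$$
So (H5) holds. All three parts of the theorem apply, with no exceptional set, and
$$A_\pm=A=\frac92\int_{1/\sqrt3}^{2/\sqrt3}\frac{(y^2-\frac13)^2}{\sin\frac52y}\,dy\approx1.6,\qquad \delta_c=\frac7{10A}\,\varepsilon\log\frac1\varepsilon .$$

### Outline

An orbit reaches a fold with a residual oscillation of size $\varepsilon^{-1/2}e^{-\delta A_\pm/\varepsilon}$ in Painlevé units. This shifts the height of the jump by $\varepsilon^{4/5}$ times as much. The next branch converts height into phase with a factor $\varepsilon^{-1}$. Accordingly we put
$$R_\pm=\varepsilon^{-1/2}e^{-\delta A_\pm/\varepsilon},\qquad K_\pm=\varepsilon^{-1/5}R_\pm,\qquad \log(K_+K_-)=(A_++A_-)\frac{\delta_c-\delta}{\varepsilon}. \tag{3}$$
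The arXiv version of [1] has the amplitude factor $\varepsilon^{-3/5}$. Formula (6) below shows that in our setting it is $\varepsilon^{-1/2}$.

The main difficulty is the passage from a fold to the opposite branch. It takes of order $1/\delta$ revolutions, the first of which graze the cusp, and we must control the phase throughout. We do so with estimates in complex domains, which also give the derivative bounds needed for (c).

## 2. Conventions and coordinates

Constants are uniform in (2), and $o(1)$ refers to $\delta\to0$, uniformly in (2). In particular $\varepsilon/\delta=o(1)$.

To vary ε we fix a real value $\varepsilon_0$ and write
$$1/\varepsilon=1/\varepsilon_0+p .$$
The symbol Δ denotes the change of a quantity under a possibly complex perturbation of real reference data. In bounds, ε means $\varepsilon_0$.

Fix one fold. Give $(x,y,z,\varepsilon)$ the weights $(3,2,4,5)$, as in [1]. Write $O_k$ for an analytic function whose Taylor monomials have weight at least $k$.

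Move the fold to the origin, put $D_uX$ in Jordan form, and rescale $x,y,z$ and time. These affine changes depend analytically on δ. By (H2) and (H3), signs can be chosen so that
$$\dot x=y^2-z+O_5,\qquad \dot y=x+O_4,\qquad \dot z=\varepsilon(-1+O_2). \tag{4}$$
The hypotheses and the numbers $A_\pm$ are unaffected. The Hamiltonian at $\varepsilon=\delta=0$, normalized by $H(0,0,z)=0$, satisfies
$$H=\tfrac12x^2-\tfrac13y^3+zy+O_7,\qquad \dot H=\delta\,O_8+\varepsilon\,O_2 .$$
The second identity holds because the displayed leading terms of (4) do not depend on δ.

## 3. A normal form along a whole branch

Near the branch ending at the chosen fold, put
$$r=z^{1/4},\qquad v=(x/r^3,\,y/r^2),\qquad \nu=\varepsilon/r^5,\qquad \tau=-\frac4{5\nu}.$$
Use τ as time, so that $d\tau=r|g|\,dt=-r\,dz/\varepsilon$. Then
$$v'=Y(v,r,\nu,\delta),\qquad r'=-\tfrac14r\nu,\qquad \nu'=\tfrac54\nu^2 .$$
The field $Y$ is analytic for $0\le r\le r_1$, where $r_1^4$ is slightly above the end point of the branch. At $r=0$,
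$$Y=(v_2^2-1+\tfrac34\nu v_1,\ v_1+\tfrac12\nu v_2).$$
At $\nu=\delta=0$ it is a positive function times a Hamiltonian field, with a nondegenerate centre for every $r\in[0,r_1]$.

Let $-\delta\mu$ be the real part of the eigenvalues of the focus of (4) at $\varepsilon=0$. Then $\mu\ge0$ and $\mu=d/2+O(\delta)$.

**Lemma 1.** There are $\nu_*>0$ and, for $\nu\le\nu_*$, a coordinate $w\in\mathbb C$, $|w|\le c$, in which
$$w'=w\big[\alpha+i\omega+|w|^2(n_1+in_2)\big]+O\big((\delta+\nu)^3|w|^2\big). \tag{5}$$
Here $\alpha,\omega$ are real-analytic in $(r,\nu,\delta)$, and $n_1,n_2$ are real-analytic in $(|w|^2,r,\nu,\delta)$. We have $\omega>0$, both α and $n_1$ vanish at $\nu=\delta=0$, and
$$\alpha=-\frac{\delta\mu}{r|g|}+\frac58\nu+O(r\nu+\nu^2). \tag{6}$$

Treat $w,\bar w$ as independent variables. The coordinate change, its inverse and (5) extend holomorphically, with uniform bounds, to $|p|\le c$. Moreover:

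- At $\nu=\nu_*$, the coordinate change varies by $O(\varepsilon)$ as $p$ varies.
- Where $r$ is bounded below, everything extends to $|\operatorname{Im}\tau|\le1$, and the change is within $O(\varepsilon^3)$ of an analytic function of $(v,r,\nu,\delta)$.

*Proof.* **Step 1: the centre.** Let $\nu=\delta=0$. In analytic Morse coordinates, $Y$ is a nonvanishing function times the rotation field $\partial_\theta$. Its period $T$ is therefore analytic, and $TY/2\pi$ generates an analytic circle action. Linearizing this action by averaging gives $Y_0=\omega_0(|w|^2,r)\partial_\theta$. Choose the orientation so that $\omega_0>0$.

**Step 2: averaging.** Let $P$ be an analytic field with zero mean under rotations. Then $[Y_0,Z]=P$ has an analytic solution. Indeed, solve $\omega_0[\partial_\theta,Z_1]=P$ with $Z_1$ of zero mean, then solve $\omega_0\partial_\theta\varphi=Z_1\omega_0$, and take $Z=Z_1+\varphi\partial_\theta$.

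Let $\mathfrak m$ be the ideal generated by ν and δ. The derivation
$$\mathcal D=-\tfrac14r\nu\,\partial_r+\tfrac54\nu^2\partial_\nu,$$
which accounts for the time dependence of a coordinate change, maps $\mathfrak m^k$ into $\mathfrak m^{k+1}$. Four averaging steps therefore make the field rotation-equivariant modulo $\mathfrak m^5$.

**Step 3: constant and linear terms.** Suppose that the constant term and the coefficient of $\bar w$ lie in $\mathfrak m^5\cap(\nu^j)$. By the implicit function theorem, an affine change removes both for frozen $(r,\nu)$. It differs from the identity by elements of the same ideal. Its time dependence creates terms in $\mathfrak m^5\cap(\nu^{j+1})$.

Five such steps give (5) with remainder $O(\nu^5+(\delta+\nu)^5|w|^2)$. The constant and linear coefficients of this remainder are divisible by $\nu^5$.

At $\nu=0$, the number $\alpha+i\omega$ is an eigenvalue of the frozen focus. At $r=0$ we have $\operatorname{div}Y=5\nu/4$, and time dependence contributes only $O(\nu^2)$. So $\alpha=5\nu/8+O(\nu^2)$ there. These two facts give (6).

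**Step 4: exact removal of the affine remainder.** Let $\Lambda=\operatorname{diag}(\alpha+i\omega,\alpha-i\omega)$. By (6) and $\mu\ge0$, its propagator from $\tau'$ to $\tau\ge\tau'$ has norm at most $C(\nu(\tau)/\nu(\tau'))^{1/2}$. This persists for complex $p$, because $\Delta r=O(\varepsilon)$ and the τ-interval has length $O(1/\varepsilon)$.

By Duhamel's formula, for $k\ge2$, a solution of
$$\zeta'=(\Lambda+O(\nu^2))\zeta+O(D\nu^k)$$
that is initially $O(D\nu^{k-1})$ remains so.

Let $w_s$ be the solution vanishing at $r=r_1$. For complex $p$, first move to real τ along a segment of bounded length. While $|w_s|\le\nu^{5/2}$ the forcing is $O(\nu^5)$, so $w_s=O(\nu^4)$. For small $\nu_*$ this bound therefore holds throughout. The equation for $\Delta w_s$ has forcing $O(\varepsilon\nu^4)$, so $\Delta w_s=O(\varepsilon\nu^3)$.

The linearization along $w_s$ is $\Lambda+\Theta$, with $\Theta=O(\nu^4)$ and $\Delta\Theta=O(\varepsilon\nu^3)$. Solve
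$$Q'=[\Lambda,Q]+\Theta Q,\qquad Q=I\ \text{ at } r=r_1 .$$
The propagator of $[\Lambda,\cdot]$ is bounded. Hence $Q-I=O(\nu^3)$ and $\Delta Q=O(\varepsilon\nu^2)$.

The substitution $(w,\bar w)\mapsto w_s+Q(w,\bar w)$ removes the constant and linear remainder exactly. It changes the nonlinear terms by $O(\nu^3|w|^2)$ and is real for real data. Integration along vertical segments gives the extension to complex τ. ∎

We use the section $\Sigma^\pm=\{\nu=\nu_*,\ |w|\le c_*\}$ on the branch $S^\pm$, with $c_*$ a small constant. Write $\tau_*=-4/(5\nu_*)$.

## 4. Passage through a fold

Let $h=\pm H$, with the sign chosen so that $h>0$ inside the loop. Let $M>0$ be the integral of $d$ over the interior of the loop.

For small real $y>0$ consider the complex domain
$$D_y=\{|h|\le c_0y^3,\ |z|\le c_0y^2,\ |\varepsilon|\le c_0y^{5/2}\}.$$
For small $c_0$ we can solve for $x$ holomorphically on $D_y$, with $x$ close to $\pm\sqrt{2/3}\,y^{3/2}$. These are the outgoing and incoming *arms* of the cusp. On them $|\dot y|\asymp y^{3/2}$, and
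$$\Big|\frac{dz}{dy}\Big|\le C_0|\varepsilon|y^{-3/2},\qquad \Big|\frac{dh}{dy}\Big|\le C_0\big(\delta y^{5/2}+|\varepsilon|y^{-1/2}\big). \tag{7}$$

Let $\Gamma_{\rm out}$ and $\Gamma_{\rm in}$ be the sections $y=y_*$ of the two arms, with coordinates $(h,z)$. The small constant $y_*$ is fixed in §5. On $\Gamma_{\rm out}$ put
$$q=(q_1,q_2)=\Big(\frac{h}{\varepsilon_0\delta^{1/3}},\frac z{\varepsilon_0}\Big),\qquad \mathcal R=\{|h|\le M\delta/8,\ |z|\le C_1\varepsilon^{4/5}\}.$$

**Lemma 2.** For suitable $c_*$ and $C_1$, the flow defines a map $F:\Sigma^\pm\to\mathcal R$, with flight time $O(\varepsilon^{-1/5})$. For bounded real $p$,
$$F=q^0+\varepsilon_0^{-1/5}\psi(w,p),\qquad \psi(0,0)=0 .$$
In every $C^k$ norm, $\psi=O(1)$ and $\partial_p\psi=O(\varepsilon^{1/2})$. Also $|\nabla_w\psi_2(0,0)|\ge c$.

*Proof.* Scale $(x,y,z)=(\varepsilon_0^{3/5}\bar x,\varepsilon_0^{2/5}\bar y,\varepsilon_0^{4/5}\bar z)$ and rescale time. Allow complex ε with $|\varepsilon-\varepsilon_0|\le\varepsilon_0^{3/2}$. On bounded sets, (4) is an $O(\varepsilon^{1/5})$ perturbation of the first Painlevé equation
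$$d^2\bar y/d\bar z^2=\bar y^2-\bar z,$$
with $\bar z$ decreasing from $\nu_*^{-4/5}$. The initial data given by $w=0$ lie in a fixed compact real set.

Every real solution blows up, because $\bar y''\ge\bar y^2+1$ once $\bar z\le-1$. By the classical theory [5, Ch. XIV], its first singularity is a pole $Z$, with
$$\bar y=\frac6{(\bar z-Z)^2}+\frac Z{10}(\bar z-Z)^2+\frac16(\bar z-Z)^3+Z'(\bar z-Z)^4+\cdots .$$
The series converges and is analytic in the free parameters $Z,Z'$. Varying $Z$ gives a smooth curve of initial data along which the pole moves with unit speed.

Near the pole the scaled energy is $O(\bar y^{1/2})$. So the solution crosses a plane $\bar y=\bar y_1$, with $\bar y_1$ large, transversally and well inside the outgoing arm. By compactness and regular perturbation, the same holds for the full system and all data in a complex ball of fixed radius.

From there, (7) keeps the solution in $\frac12D_y$ up to $y=y_*$, with
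$$z=O(\varepsilon^{4/5}),\qquad |h|\le C\varepsilon^{6/5}+C_0\delta y^{7/2}+C\varepsilon y^{1/2}.$$
This gives the assertions about $\mathcal R$ and the flight time.

Compare two such solutions at equal $y$. Cauchy's estimates on $D_y$ give
$$\Big|\frac{d\Delta h}{dy}\Big|\le C(\delta y^{-1/2}+\varepsilon y^{-7/2})|\Delta h|+C(\delta y^{1/2}+\varepsilon y^{-5/2})\varepsilon^{4/5}+Cy^{-1/2}|\Delta\varepsilon| .$$
We start at $y\asymp\varepsilon^{2/5}$ with $\Delta h=O(\varepsilon^{6/5})$. Gronwall's inequality yields
$$\Delta h=O(\varepsilon^{6/5}+\delta\varepsilon^{4/5})=O(\varepsilon^{4/5}\delta^{1/3}).$$
Thus ψ is a bounded holomorphic function of $v$ and of $(\varepsilon-\varepsilon_0)/\varepsilon_0^{3/2}$. Since $d\varepsilon/dp=-\varepsilon^2$, Cauchy's estimates and Lemma 1 give the $C^k$ bounds.

Finally, let $\varepsilon\to0$ along a sequence for which the initial data at $w=0$ converge. By (7), $\bar z$ changes by $O(\bar y_1^{-1/2})$ after the plane $\bar y=\bar y_1$, and $\bar y_1$ can be taken arbitrarily large. So for real $v$ the scaled exit height converges to the pole position $Z(v)$. By Vitali's theorem the gradients converge too. The limit gradient is nonzero, by the curve of initial data found above. Compactness gives the uniform lower bound. ∎

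## 5. Capture by the opposite branch

**Lemma 3.** Fix a small $\rho>0$. Every orbit from $\mathcal R$ reaches, in time $O(1/\delta)$, a fixed transversal near the end point of the opposite branch. There
$$|w|=\rho+o(1),\qquad z=O(\varepsilon/\delta+\varepsilon^{4/5}),$$
where $w$ is the coordinate of the opposite branch and $z$ is still the coordinate of (4).

Around each real reference orbit, the arrival point is holomorphic for $|\Delta q|,|p|\le c$, and
$$\Delta u=O(\varepsilon),\qquad \Delta z=\varepsilon_0\big(\Delta q_2+o(1)\big).$$

*Proof.* **Step 1: one revolution.** We claim that there are $c_1\in(0,\frac13)$ and small $y_*,h_*$ with the following property. For every $\eta\in[M\delta/2,h_*]$, the return map $(h,z)\mapsto(h+\Phi_1,z+\Phi_2)$ of $\Gamma_{\rm in}$ is holomorphic on
$$|h-\eta|\le c_1\eta,\qquad |z|\le c_1\eta^{2/3},\qquad |\varepsilon-\varepsilon_0|\le\varepsilon_0,$$
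and there
$$|\Phi_1-M\delta|\le c_1M\delta/32,\qquad |\Phi_2|\le C\varepsilon\eta^{-1/6}. \tag{8}$$

Put $s=\eta^{1/6}$ and scale $(x,y,z)=(s^3\bar x,s^2\bar y,s^4\bar z)$. Note that $\varepsilon/s^5=o(1)$. After rescaling time, the system is within $O(s+\varepsilon/s^5)$ of
$$\dot{\bar x}=\bar y^2-\bar z,\qquad \dot{\bar y}=\bar x,\qquad \dot{\bar z}=0 .$$
Fix $\bar y_2$ with $c_0\bar y_2^2\ge4$ and $\bar y_2\ge1$. The limiting orbit with $\bar z=0$ and scaled energy $h/\eta=1$ passes in finite time from the incoming arm at $\bar y_2$ to the outgoing arm at $\bar y_2$. Both crossings are transversal.

Hence this central passage is holomorphic on a polydisc $|h/\eta-1|,|\bar z|\le2c_1$, with $c_1$ independent of $y_*$. It changes $h$ by $O(\delta s^7+\varepsilon s)$ and $z$ by $O(\varepsilon/s)$.

By (7), each arm changes $h$ by at most $C_0\delta y_*^{7/2}+O(\varepsilon)$, and $z$ by $O(\varepsilon/s)=o(s^4)$. Since $\eta\ge M\delta/2$, a small $y_*$ keeps the solutions in all the required domains.

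The outer passage from $\Gamma_{\rm out}$ to $\Gamma_{\rm in}$ is a regular perturbation problem. It changes $z$ by $O(\varepsilon)$ and $h$ by
$$\delta\big(M_*+O(|h|+|z|+\delta)\big)+O(\varepsilon).$$
The divergence theorem and (7) give $M_*=M+O(y_*^{7/2})$. Choosing first $y_*$ and then $h_*$ proves (8). The revolution takes time $O(\eta^{-1/6})$.

**Step 2: the real orbit.** An orbit from $\mathcal R$ first meets $\Gamma_{\rm in}$ with $h_0\in[M\delta/2,2M\delta]$. While $h_n\le h_*$, induction using (8) gives
$$\tfrac12M\delta\le h_{n+1}-h_n\le2M\delta,\qquad |z_n|\le C\varepsilon^{4/5}+C\frac\varepsilon\delta h_n^{5/6}=o(h_n^{2/3}).$$
So Step 1 keeps applying, and
$$\sum_nh_n^{-5/6}\le C/\delta . \tag{9}$$
In particular the total time is $O(1/\delta)$.

**Step 3: perturbed orbits.** Put $\chi_n=|\Delta h_n|/h_n^{1/3}$. After the first outer passage,
$$\chi_0\le Cc\varepsilon,\qquad \Delta z_0=\varepsilon_0\Delta q_2+O(\varepsilon^2).$$
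While $\chi_n,|\Delta z_n|\le\varepsilon$, both orbits lie in half the polydisc of Step 1, with $\eta=h_n$. Cauchy's estimates applied to (8) give
$$|\Delta h_{n+1}|\le\Big(1+\frac{M\delta}{16h_n}\Big)|\Delta h_n|+C\delta h_n^{-2/3}\big(|\Delta z_n|+\varepsilon|p|\big),$$
$$|\Delta z_{n+1}-\Delta z_n|\le C\varepsilon h_n^{-5/6}\big(\chi_n+|\Delta z_n|+\varepsilon|p|\big).$$
The weight grows faster than the factor in the first inequality:
$$(h_{n+1}/h_n)^{1/3}\ge1+\frac{M\delta}{8h_n}.$$
It follows that
$$\chi_{n+1}\le\max\{\chi_n,\ C'(|\Delta z_n|+\varepsilon|p|)\}.$$
The second inequality and (9) give $\Delta z_n-\Delta z_0=O(\varepsilon^2/\delta)=o(\varepsilon)$. For small $c$, these bounds close the induction.

**Step 4: the remaining revolutions.** The closed orbits between $h=h_*/2$ and $|w|=\rho$ form a compact family. Cover it by finitely many analytic transversals.

Each return, and each change of transversal, changes $(h,z)$ by $(O(\delta),O(\varepsilon))$. This holds on a fixed complex neighbourhood and for $|\varepsilon-\varepsilon_0|\le\varepsilon_0$. By (H5) and the divergence theorem, each real revolution increases $h$ by at least $c\delta$. So there are $O(1/\delta)$ steps.

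By Cauchy's estimates, one step changes $\Delta h$ by at most $C\delta(|\Delta h|+|\Delta z|+\varepsilon|p|)$. It changes $\Delta z$ by at most $C\varepsilon$ times the same bracket. Discrete Gronwall gives $\Delta h=O(\varepsilon)$ and a further change $O(\varepsilon^2/\delta)$ in $\Delta z$. The real height changes by $O(\varepsilon/\delta)$. ∎

## 6. Drift to the next fold

On $\Sigma^\pm$ introduce coordinates $(\theta,\ell)$ by
$$w=R_\pm e^{\ell+i\theta}.$$
Put $E=\delta^2/\varepsilon+\delta\varepsilon^{-1/5}$. Then $E=o(\delta/\varepsilon)$, and $E\le2$ if $\delta\le\varepsilon^{1/2}$.

**Lemma 4.** The flow defines a map $G=(\theta,\ell)$ from $\mathcal R$ to the section of the opposite branch. It satisfies $|\ell|\le C(1+E)$. There are constants $\beta\ne0$ and $W>0$ such that, as a function of $(q,p)$,
$$d\theta=\beta\,dq_2+W\,dp+o(1),\qquad d\ell=o(1), \tag{10}$$
where the errors are small in every $C^k$ norm. All orbits from a fixed neighbourhood of the end point of that branch also reach the section.

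*Proof.* We use the coordinates of the new branch, and write $A$ for its constant.

**Amplitude.** Let an orbit start at time $\tau_0$, at a height $z_0$ near that of the end point. Put $\kappa(\tau)=\exp\int_{\tau_0}^\tau\alpha$. By (6),
$$\kappa\asymp(\nu/\varepsilon)^{1/2}\exp\Big(-\frac\delta\varepsilon\int_z^{z_0}\frac\mu{|g|}\,dz\Big). \tag{11}$$
Fix a small $r_2>0$. Call $r\ge r_2$ the *early* part and $r\le r_2$ the *late* part.

In the early part, $\nu=O(\varepsilon)$ and $\kappa\le e^{-c\delta(\tau-\tau_0)}$. If $r_2$ is small and $z_0$ is close enough to the end point, then (2) and (11) give, in the late part,
$$\kappa\le C\varepsilon^{\gamma/2}\nu^{1/2},\qquad \kappa\le Cr^{-5/2}e^{-c\delta/\varepsilon}.$$
Since $d\tau=\frac45\nu^{-2}d\nu=4r^4|dr|/\varepsilon$, it follows that
$$\int_{\rm late}\big(\kappa^2+(\delta+\nu)\kappa\big)\,d\tau=o(1). \tag{12}$$

Write $w=e^{\xi+i\theta}$. By (5), $|\xi'-\alpha|\le C(\delta+\nu)|w|$. Also $\int(\delta+\nu)\kappa\,d\tau\le C$ over both parts. So if $|w(\tau_0)|\le2\rho$ and ρ is small, a continuity argument gives
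$$\tfrac12|w(\tau_0)|\kappa\le|w|\le2|w(\tau_0)|\kappa . \tag{13}$$
This proves the last assertion of the lemma.

For orbits from $\mathcal R$, Lemma 3 shows that at $\tau_*$ the integral in (11) equals $A+O(\delta+\varepsilon/\delta+\varepsilon^{4/5})$. This gives the bound on ℓ.

**Phase.** Take a complex perturbation with $|\Delta q|,|p|\le c$, and write $\bar w=e^{\xi-i\theta}$. By Lemmas 1 and 3, the initial values of ξ and θ change by $O(\varepsilon)$, and $\tau_0$ changes by $O(c)$. We work under the provisional bounds $|\Delta\xi|,|\operatorname{Im}\theta|\le1$.

In the early part, compare the two solutions at equal elapsed time $s$. Then $\Delta r=O(\varepsilon)$ and $\Delta\nu=O(\varepsilon^2)$. Equation (5) gives
$$|\Delta\xi'|\le C\big(\varepsilon\delta+\delta\kappa^2|\Delta\xi|+\delta^3\kappa\big),$$
$$|\Delta\theta'-\Delta\omega|\le C\kappa^2(|\Delta\xi|+\varepsilon)+C\delta^3\kappa .$$
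The first inequality yields $|\Delta\xi|\le C(\varepsilon+\delta^2+\varepsilon\delta s)=o(1)$. As $\kappa\le e^{-c\delta s}$, the right side of the second has integral $O(\varepsilon/\delta+\delta)=o(1)$.

At the end of the early part, continue the perturbed solution along a segment of length $O(c)$ to the real time of the reference solution. Then continue both to $\tau_*$. On the segment $\kappa=o(1)$, and afterwards (12) applies. So the nonlinear terms contribute $o(1)$ to ξ and θ for each solution. In the late part $\Delta\alpha=O(\varepsilon(\delta+\nu))$, whose integral is $o(1)$.

Consequently, at $\tau_*$,
$$\Delta\xi=o(1),\qquad \Delta\theta=\Delta\int_{\tau_0}^{\tau_*}\omega\,d\tau+o(1).$$
All partial integrals of ω along these paths change by $O(c)$. For small $c$, this justifies the provisional bounds.

Put $\varpi(z)=r\,\omega(r,0,\delta)$. The term $\omega-\omega(r,0,\delta)$ is divisible by ν, so its integral changes by $O(\varepsilon\log(1/\varepsilon))$. The remaining integral is
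$$\frac1\varepsilon\int_0^{z_0}\varpi\,dz-\frac1\varepsilon\int_0^{(\varepsilon/\nu_*)^{4/5}}\varpi\,dz .$$
The second term is analytic in $\varepsilon^{1/5}$ and changes by $O(\varepsilon)$. The first changes by
$$p\int_0^{z_0}\varpi\,dz+\varpi(z_0)\frac{\Delta z_0}{\varepsilon_0}+o(1).$$
The two height coordinates are affinely related. By Lemma 3, this expression equals $Wp+\beta\Delta q_2+o(1)$, with $W>0$ and $\beta\ne0$. Also $\Delta\log R_\pm=O(\delta)$, so $\Delta\ell=o(1)$.

These estimates hold on a complex polydisc of fixed radius about every real reference point. Cauchy's estimates give (10). ∎

## 7. Proof of the theorem

Label the branches so that $A_-\ge A_+$, that is, $K_-\le K_+$. Lemmas 2 and 4 define the half-return maps
$$T_\pm=G_\pm\circ F_\pm:\Sigma^\pm\to\Sigma^\mp .$$
Their images satisfy $|w|\le R_\mp e^{C(1+E)}=o(1)$, by (2). Write $\beta_\pm,W_\pm$ for the constants of $G_\pm$.

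Set $\Sigma=\Sigma^-$ and $\Pi=T_+\circ T_-$. Let $U$ be the neighbourhood of $N^-$ given by Lemma 4.

**Lemma 5.** The maps $T_\pm$ are embeddings. If $\delta\le\varepsilon^{1/2}$, then $|\det D_wT_\pm|\asymp e^{-2\delta A_\mp/\varepsilon}$.

*Proof.* Transition maps between transversals are local diffeomorphisms. For injectivity it suffices that an orbit does not meet its starting disc again during a half-return. During the fold passage $z$ is monotone. On later passages near the cusp $h\ge c\delta$, whereas $h=O(\varepsilon^{6/5})$ on the disc.

The flux density on both discs is comparable to $\varepsilon^2$ in the coordinate $w$. By Liouville's formula, the determinant is comparable to the exponential of the integrated divergence of (1). This divergence is $-\delta d+O(\delta^2+\varepsilon)$.

The fold passage and the capture take time $O(\varepsilon^{-1/5}+1/\delta)$, so they contribute $O(1)$. Along the branch, the orbit is within $O(r^2(|w|+\nu)+\delta)$ of the unperturbed centre at the same height. Replacing it by that centre changes the integral by
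$$O\Big(1+\frac{\delta^2}\varepsilon+\delta\int r(|w|+\nu)\,d\tau\Big)=O(1),$$
by (13). The resulting integral is $-2\delta A_\mp/\varepsilon+O(1+E)$. ∎

### Proof of (a)

By Lemmas 2 and 4,
$$\|D_wT_\pm\|\le C\varepsilon^{-1/5}R_\mp e^{CE},\qquad\text{so}\qquad \|D_w\Pi\|\le CK_+K_-e^{CE}.$$
If $\delta\le\varepsilon^{1/2}$, then (3) makes this less than $1/2$ once $\delta\ge\delta_c+C\varepsilon$ with $C$ large. If $\delta\ge\varepsilon^{1/2}$, the same follows from $\delta_c=o(\delta)$ and $E=o(\delta/\varepsilon)$. The disc Σ is convex, so Π is a contraction. ∎

### Reduction to sine maps

From now on $K_+K_-\ge1$. Then $E\le2$, and $K_\pm\ge\varepsilon^{1/5}$ because $K_\mp\le\varepsilon^{-1/5}$. There is a constant $B$ such that both images lie in $|\ell|\le B-1$.

Rotate $w$ so that the differential of $\beta_\pm\psi_2$ at $0$ is $k_\pm\operatorname{Im}w$, with $k_\pm>0$. By Lemma 2, $k_\pm\asymp1$, and $k_\pm$ is continuous in ε. The rotation angle has $p$-derivatives $O(\varepsilon^{1/2})$, so Lemmas 2 and 4 remain valid.

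For bounded ℓ and $p$, Taylor expansion of ψ gives, in $C^4(\theta,\ell,p)$,
$$F_\pm=q^0_\pm+K_\pm\big(O(1),\ \beta_\pm^{-1}k_\pm e^\ell\sin\theta+o(1)\big). \tag{14}$$
Here we used $R_\pm=o(1)$ and $\varepsilon^{3/10}=o(K_\pm)$.

Let $(a_\pm,b_\pm)$ be the image of $w=0$ under $T_\pm$. Combining (14) with (10) on the convex set $\mathcal R$ gives, in $C^1(\theta,\ell)$,
$$T_\pm(\theta,\ell)=(a_\pm,b_\pm)+K_\pm\big[(k_\pm e^\ell\sin\theta,\,0)+o(1)\big]. \tag{15}$$
Lemmas 2 and 4 also give
$$\partial_pa_\pm=W_\pm+o(1). \tag{16}$$

### Proof of (b)

By (15), $\|D\Pi\|\le CK_+K_-$ on Ω. By Lemma 5, $|\det D\Pi|=o(1)$, so every invariant measure has at most one positive Lyapunov exponent. Ruelle's inequality [9] and the variational principle give
$$h_{\rm top}\le\log(K_+K_-)+C .$$

For the lower bound, let $\sigma'$ be a small constant multiple of $\min(\sigma,1)$, and let $C_2$ be large. Within the parameter range of (b), define
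$$\mathcal E_\sigma=\{K_-<C_2,\ |\cos a_-|<\sigma'\}.$$
The measure bound follows from (16). If $A_+=A_-$, then $K_-=K_+$, and the set is empty for large $C_\sigma$.

Consider the cone $|d\ell|\le\frac18\sigma'|d\theta|$. Where $|\cos\theta|\ge\sigma'/2$, formula (15) shows that $DT_\pm$ maps it into a horizontal cone of aperture $o(1)$. On this cone it multiplies $|d\theta|$ by at least $c_\sigma K_\pm$.

We claim that some rectangle $\mathcal V=\{|\theta|\le\vartheta,\ |\ell|\le B\}$ contains at least $c_\sigma K_+K_-$ disjoint vertical strips that Π maps horizontally across $\mathcal V$.

*Case $K_-\ge C_2$.* Take $\vartheta=1$ on both sections. The lifted angle of $T_\pm$ increases with θ. It is below $a_\pm-cK_\pm$ on the left side of $\mathcal V$ and above $a_\pm+cK_\pm$ on the right side. So each $T_\pm$ has at least $c'K_\pm$ crossing strips. Composing them proves the claim.

*Case $K_-<C_2$ and $|\cos a_-|\ge\sigma'$.* Choose ϑ so small that $T_-\mathcal V\subset\{|\theta-a_-|\le\sigma'/2\}$. On $\mathcal V$, the θ-derivative of the lifted angle of Π has constant sign and modulus at least $c_\sigma K_+K_-$. Along $\theta=0$, its ℓ-derivative is $o(K_+K_-)$, by (15). So the angular images of all horizontal segments contain a common interval of length at least $c_\sigma'K_+K_-$. This proves the claim.

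On these strips the horizontal cone is invariant and expanded. Since $|\det D\Pi|=o(1)$, the complementary cone is invariant and expanded under $D\Pi^{-1}$. The Conley–Moser theorem [7, Ch. III] gives a hyperbolic set conjugate to the full shift on at least $c_\sigma K_+K_-$ symbols. Together with (3), this proves (b). ∎

### Proof of (c)

We use the following theorem of Wang and Young [10, 11, 12]. It is a special case of the formulation in [8, §§3–4].

**Rank-one theorem.** Let $T_{a,b}$ be embeddings of $S^1\times[-1,1]$ into itself, of class $C^3$ in $(\theta,y,a)$, where $b$ ranges over a set accumulating at $0$. Assume the following.

1. The ratio of the Jacobians of $T_{a,b}$ at any two points is uniformly bounded.
2. As $b\to0$, the maps converge in $C^3(\theta,y,a)$ to maps $T_{a,0}$ with values in $S^1\times\{0\}$. Write $f_a=T_{a,0}(\cdot,0)$ and $f=f_0$.
3. There are $\lambda>8$ and a neighbourhood $J$ of the critical set of $f$ such that $|f'|\ge\lambda$ off $J$, $f''\ne0$ on $J$, and critical orbits never return to $J$. For each noncritical $\theta\in J$ there is $j\ge1$ with $f^i(\theta)\notin J$ for $0<i<j$ and $|(f^j)'(\theta)|\ge\lambda^{j/3}$.
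4. Each interval of monotonicity of $f$ is mapped onto $S^1$.
5. At each critical point $\theta_c$, we have $\partial_yT_{0,0}(\theta_c,0)\neq0$ and
$$\sum_{j\ge0}\frac{\partial_af_a(f^j\theta_c)|_{a=0}}{(f^j)'(f\theta_c)}\ne0 .$$

Then, for every small $b$, there is a set of $a$ of positive measure for which $T_{a,b}$ has a unique SRB measure. This measure is mixing. Lebesgue-almost every point is generic for it and has a positive Lyapunov exponent.

**The limit family.** Fix a large integer $m$, put $L=2\pi m$, and consider
$$T_{a,0}(\theta,y)=(a+Le^y\sin\theta,\ 0),\qquad |a|\le\pi. \tag{17}$$
Tuning the amplitude as well as the phase, in order to control both critical orbits, is an idea used in [8].

We check conditions 3–5. Both critical points of $f=L\sin\theta$ map to the fixed point $0$, whose multiplier is $L$. The sum in condition 5 is $\sum L^{-j}\ne0$, and the $y$-derivative is $(\pm L,0)$. Condition 4 is clear.

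For condition 3, take $\lambda=L^{1/2}$ and $J=\{|\cos\theta|<L^{-1/2}\}$. Only the last requirement needs proof. Let $\theta\in J$ lie at distance $s>0$ from a critical point. Then $f^i(\theta)=\pm D_i$ modulo $2\pi$, where
$$D_1=L(1-\cos s)<1,\qquad D_{i+1}=L\sin D_i .$$
Let $j$ be the first index with $D_j>1$. The earlier iterates lie outside $J$, and $D_{i+1}\ge LD_i/2$ for $i<j$. So $D_j\ge(L/2)^js^2/2$. For large $L$,
$$|(f^j)'(\theta)|=D_j\cot\frac s2\prod_{1\le i<j}D_i\cot D_i\ \ge\ \frac{D_j^{1/2}}{2s}\ \ge\ \frac13\Big(\frac L2\Big)^{j/2}\ge L^{j/6}.$$

Condition 1 holds for our maps by Lemma 5. It remains to obtain (17) as a $C^3$ limit, with $b=\delta$.

**The symmetric case.** Identify $\Sigma^+$ with $\Sigma^-$ by the symmetry, so that $\Pi=T^2$ with $T=T_-$. Fix δ. The quantity $k_-K_-e^{b_-}$ is continuous in ε and comparable to $K_-$. For large $m$ it therefore equals $L$ at some $\varepsilon_0$. There $K_\pm\asymp1$, so $|\delta-\delta_c(\varepsilon_0)|\le C\varepsilon_0$.

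Put $y=\ell-b_-$, with all coefficients evaluated at $\varepsilon_0$. By (10) and (14),
$$T=(a_-+W_-p+Le^y\sin\theta,\ 0)+o(1)$$
in $C^3$, for bounded $y$ and $p$. With $a=a_-+W_-p$ modulo $2\pi$, this is the required convergence.

**The balanced case with $A_->A_+$.** Let $b'$ be the ℓ-coordinate of $T_+(a_-,b_-)$, and put
$$\mathcal L=k_+k_-K_+K_-e^{b_-+b'}\cos a_- .$$
Fix δ, and choose ε so that $K_+K_-$ is a large constant multiple of $m$. Balance ensures (2). By (16), $a_-$ makes a full turn as $1/\varepsilon$ varies over a bounded interval. So $\mathcal L=L$ at some $\varepsilon_0$ in this interval.

At that value $\cos a_-\ge c$ and $K_+K_-\asymp1$. As $\delta\to0$, we have $K_-\to0$ and $K_+\to\infty$.

Put $p=s/K_+$ with $s$ bounded. By (10) and (14), in $C^3(\theta,\ell,s)$,
$$T_-=(a_-,b_-)+\big(k_-K_-e^\ell\sin\theta+W_-s/K_+,\ 0\big)+o(K_-).$$
Substitute this into (14) for $F_+$ and expand about $(a_-,b_-)$. The quadratic terms are $O(K_+K_-^2)=o(1)$. The nonconstant part of the error in the second component is $o(K_+K_-)=o(1)$. The first component varies by $O(1)$, and so contributes $o(1)$ under $G_+$.

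Applying (10) and setting $y=\ell-b'$, we get
$$\Pi=\big(\text{const}+k_+e^{b_-}W_-(\cos a_-)\,s+Le^y\sin\theta,\ 0\big)+o(1)$$
in $C^3$. The coefficient of $s$ is bounded above and away from zero. An affine change of parameter gives (17).

**Conclusion.** In both cases the rank-one theorem applies. The correspondence $a\mapsto\varepsilon$ is a diffeomorphism, so the resulting set of ε has positive measure.

The convergence holds on every bounded range of $y$. Hence two iterates carry Σ into $|y|<1$. The maps are embeddings, so the almost-everywhere statements hold on all of Σ.

In the symmetric case the conclusions pass from $T$ to $T^2$. Indeed, the SRB measure $\mu_0$ of $T$ is mixing, hence ergodic for $T^2$. So a $T^2$-invariant measure $\mu_1$ with $(\mu_1+T_*\mu_1)/2=\mu_0$ must equal $\mu_0$. This applies to any SRB measure of $T^2$, and to any limit of empirical $T^2$-measures of a point generic for $\mu_0$.

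Finally, for $a=\pi/2$ the map (17) has the fixed point $(\pi/2,0)$, with nilpotent derivative. It persists as a sink for nearby $a$ and small δ. This gives the interval of sinks and completes the proof. ∎
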